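# Colouring the partial duals of a ribbon graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huggett and Moffatt characterized the bipartite partial duals of a plane graph. We extend their theorem to any number of colours, to an exact formula for how close a partial dual can come to being bipartite, and to all binary delta-matroids. We then ask when a properly colourable partial dual exists at all. The obvious obstruction is the only one precisely on the orientable surfaces and the surfaces with at most three crosscaps. In general the question is NP-complete, and the least number of colours needed can be any integer k ≥ 2. It follows that the circuit cover problem with weights 1 and 2 is NP-complete, and that a conjecture of Máčajová, Mazzuoccolo, Mkrtchyan and Zerafa is false.

## 1. Introduction

Let G be a ribbon graph with non-empty edge set E and no isolated vertices. Write G^A for its partial dual with respect to A ⊆ E [Ch], and G_m for its medial graph.

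### Previous results

For plane G, Huggett and Moffatt [HM] proved that G^A is bipartite if and only if A is the set of c-edges of an all-crossing direction of G_m. Equivalently, the components of G|A and G\*|(E∖A) are Eulerian. In particular, every plane graph has a bipartite partial dual. The strongest extensions I know are the following.

- Deng and Jin [DJ] extended the medial characterization to orientable ribbon graphs. Deng, Jin and Metsidik [DJM] extended it to all ribbon graphs, using a modified medial graph.
- Han and Metsidik [HaM] extended it to all hypermaps.
- Yan and Jin [YJ] proved the Eulerian-subgraph criterion for twists of binary matroids, following Chun, Moffatt, Noble and Rueckriemen [CMNR2].

These results all concern exact 2-colourability. A non-orientable ribbon graph may have no bipartite partial dual, and they do not say how close one can get or whether more colours help.

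### New results

Call the vertices of G_m *crossings*, and identify them with the edges of G. Colour the faces of G_m that contain vertices of G black, and the others white. The four half-edges at a crossing can be split into two pairs in three ways: around the *black* corners, around the *white* corners, or into opposite, *straight*, pairs.

Following straight pairs splits G_m into closed trails, called *strands*. The *strand graph* Z(G) has the strands as vertices. Its edge set is E, and e joins the two strands, possibly equal, that pass through e. A set of edges of Z(G) is *even* if it has even degree at every vertex.

An *all-crossing k-colouring* colours the edges of G_m with at most k colours, so that around each crossing the colours read (a,a,b,b) with a ≠ b. Its *white set* consists of the crossings at which the white pairs are monochromatic.

**Theorem A.** Let G be a connected ribbon graph with c strands.

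1. For every k, G^A is k-colourable if and only if A is the white set of an all-crossing k-colouring.
2. Every edge cut of every partial dual is even in Z(G). Conversely, every inclusion-maximal even set of Z(G) is a cut of G^A for exactly 2^(c−1) sets A.
3. Give the edges non-negative weights, and let T be the set of odd-degree vertices of Z(G). The least weight of a set F such that G^A − F is bipartite for some A equals the least weight of a T-join of Z(G). Optimal sets A and F can be found in polynomial time.

The Huggett–Moffatt theorem is part 1 for k = 2 and plane G. Part 1 is a simple translation, on which the rest of the paper builds.

For a symmetric E×E matrix C over GF(2), the delta-matroid D(C) has as feasible sets those F for which C[F] is nonsingular. The *twist* D∗A has feasible sets F△A. The *binary* delta-matroids are the twists of the D(C), so to describe their twists it suffices to treat D(C).

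The smallest feasible sets of D are the bases of its *lower matroid*, and D is *bipartite* if all circuits of that matroid are even. A ribbon graph has a binary delta-matroid whose lower matroid is its cycle matroid, and partial duality corresponds to twisting [CMNR1]. A *cocycle* is a disjoint union of cocircuits.

**Theorem B.** Let D = D(C), and let ν be the nullity of I + C.

1. A set S is a cocycle of the lower matroid of D∗A if and only if (I+C)1_{A∩S} = 1_S. In particular, D∗A is bipartite if and only if (I+C)1_A = 1_E.
2. Every inclusion-maximal support in the column space of I + C is such a cocycle for exactly 2^ν sets A.
3. If all feasible sets of D have the same parity, then D∗A is bipartite for exactly 2^ν sets A.

Put χ_∂(G) = min_A χ(G^A), where a graph with a loop has chromatic number ∞. On orientable surfaces χ_∂ = 2, by [HM, DJ]. If Z(G) has a bridge then χ_∂(G) = ∞ (Section 2).

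**Theorem C.** For a closed connected surface Σ, the following are equivalent.

- Every G cellularly embedded in Σ with Z(G) bridgeless has a loopless partial dual.
- Σ is orientable or has at most three crosscaps.

**Theorem D.**

1. χ_∂ takes every value in {2, 3, 4, …} ∪ {∞}.
2. It is NP-hard to distinguish χ_∂(G) ≤ 4 from χ_∂(G) = ∞.
3. Deciding whether χ_∂(G) ≤ k is polynomial for k = 2 and NP-complete for every fixed k ≥ 3. Deciding whether G has a loopless partial dual is NP-complete.

For a cubic graph Γ with a perfect matching M, let l_M(Γ) be the least t such that adding t further copies of M makes Γ (t+3)-edge-colourable. Conjecture 4.1 of [MMMZ] says that l_M(Γ) is always 0, 1 or ∞. As there, parallel edges are allowed.

**Corollary E.**

1. On bridgeless cubic graphs, l_M takes every non-negative integer value. So the conjecture is false.
2. Given a cubic graph with edge weights in {1,2}, it is NP-complete to decide whether some family of circuits covers each edge exactly as often as its weight.

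Part 2 concerns the circuit cover problem studied by Alspach, Goddyn and Zhang [AGZ]. To my knowledge its complexity was open.

## 2. Preliminaries

A *diagram* is a 4-regular multigraph in which the half-edges at each vertex are split into two straight pairs. Every diagram is a medial graph. To see this, name the other two pairings at each crossing black and white, and glue a disc along each closed trail that follows black pairs or follows white pairs. Strands, strand graphs and all-crossing colourings depend only on the diagram.

The *state* of A uses the white pairs at the crossings in A and the black pairs elsewhere. It splits G_m into closed trails, called *circles*. By the definition of partial duality [Ch], these circles are the vertices of G^A, and the edge e joins the circles containing the two pairs at e. Hence:

> (∗) Vertex colourings of G^A, proper or not, correspond to edge colourings of G_m in which every pair of the state of A is monochromatic. The ends of e receive the colours of the two pairs at e.

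Similar correspondences are used for the Penrose polynomial; see [EKM].

A *circuit* is a connected 2-regular subgraph. It is *compatible* if it contains no straight pair. A *compatible decomposition* is a partition of the edges into compatible circuits. The graph G^A is loopless exactly when no circle visits a crossing twice. Thus χ_∂(G) < ∞ if and only if G_m has a compatible decomposition. Sufficient conditions for such decompositions in terms of excluded minors are surveyed and extended in [FBZZ].

Suppose v is a bridge of the strand graph. Then the diagram splits into two edge-disjoint subgraphs that meet only at v, each containing one straight pair there. So v lies on no compatible circuit, and χ_∂ = ∞.

We will use a weighted form of the well-known "bad K₅" (see [FBZZ]). Take K₅ on the vertex set ℤ₅. Call the edges {i,i+1} red and the edges {i,i+2} blue, and give each edge ij a finite set S_ij. Call a vertex *tight* if its two red sets are disjoint, its two blue sets are disjoint, and the red union equals the blue union.

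**Lemma 1.** If all five vertices are tight, the total size of the red sets is even.

*Proof.* The edges whose sets contain a given element form vertex-disjoint circuits that alternate red and blue. In K₅ they therefore form the empty set or one 4-circuit. So each element lies in zero or two red sets. ∎

## 3. Proofs of Theorems A and B

*Proof of Theorem A.* Part 1 is (∗) for proper colourings.

For part 2, let S be the cut of G^A given by a 2-colouring of its vertices. By (∗), the colour along a strand changes exactly at the passages through crossings in S. So S is even in Z(G).

Conversely, let S be a maximal even set. Then J = E∖S is a forest in Z(G), since a cycle in J could be added to S. There are 2^c ways to 2-colour the strands so that the colour changes exactly at passages through S.

At a crossing in S, exactly one of the black and white pairings is monochromatic. At a crossing in J, both are monochromatic if the two strands have the same colour there, and neither is otherwise. Since J is a forest, exactly 2^(c−|J|) of the colourings agree at all crossings of J. Each of these determines A∩S and leaves A∩J free.

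So there are 2^c pairs consisting of a set A and a 2-colouring of G^A with cut S. As G^A is connected, each A that occurs does so exactly twice.

For part 3, G^A − F is bipartite if and only if E∖F lies in a cut of G^A. The complements of the even sets of Z(G) are its T-joins, so the formula follows from part 2. A minimum-weight T-join can be found in polynomial time [EJ]. Make it inclusion-minimal and construct A as above. ∎

The use of T-joins parallels Hadlock's algorithm for planar maximum cut [Ha].

To recover [HM] and [DJ], orient the surface. Direct the edges of colour 1 with black on their left, and those of colour 2 with black on their right. The black side alternates along a strand. So all-crossing 2-colourings become all-crossing directions, and the white set becomes the set of c-edges.

The same alternation shows that, on any surface, a strand has even length exactly when it is two-sided. For example, any two one-sided curves in the projective plane meet. With unit weights, the minimum in part 3 is then half the number of one-sided strands.

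*Proof of Theorem B.* We use the viewpoint of Bouchet's isotropic systems [B]. Obtain L from the space {(u,Cu) : u ∈ GF(2)^E} by exchanging the two coordinates indexed by e, for each e ∈ A. Then dim L = |E|. Since C is symmetric, x·y′ = x′·y for all (x,y), (x′,y′) ∈ L. From the definitions, F is feasible in D∗A if and only if no non-zero (x,y) ∈ L has x = 0 off F and y = 0 on F.

Let X be the projection of L on its first factor, and let Y = {y : (0,y) ∈ L}. Then Y ⊆ X^⊥ and dim X + dim Y = |E|, so Y = X^⊥.

If F is feasible, the restriction map Y → GF(2)^F is injective. If this map is bijective, then F is feasible: a vector x supported on F and orthogonal to Y is zero, and then y = 0 too. Hence the smallest feasible sets are those for which the restriction is bijective. That is, the lower matroid is the binary matroid with cocycle space Y.

The elements of Y are the vectors u + Cu, where u is supported in A and Cu is supported off A. If such a vector equals 1_S, then u = 1_{A∩S}. Conversely, if u = 1_{A∩S} satisfies u + Cu = 1_S, then Cu = 1_{S∖A}. A binary matroid is bipartite if and only if E is a cocycle, so part 1 follows.

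Let K = ker(I+C), so the column space is K^⊥. If S is a maximal support in K^⊥, no non-zero vector of K^⊥ is supported in E∖S. So the restriction K → GF(2)^(E∖S) is onto, and exactly 2^(ν−|E∖S|) solutions of (I+C)u = 1_S vanish off S. Each determines A∩S, while A∖S is arbitrary. This proves part 2.

In part 3, C has zero diagonal. As in the "all-ones" theorem [Su], every u ∈ K satisfies 0 = uᵀ(I+C)u = u·1_E. So 1_E ∈ K^⊥, and part 2 applies with S = E. ∎

## 4. Proof of Theorem C

On an orientable surface all strands have even length, so Theorem A gives a bipartite partial dual.

### Four or more crosscaps

Regard K₅ as a diagram whose strands are the red and blue 5-circuits. Its strand graph consists of five parallel edges. It has no compatible decomposition, since labelling each edge by its circuit would contradict Lemma 1.

Take the closed trails (1,3,4,2) and (0,4,1,0,2,3) as the black circles. There is then one white circle, (0,1,3,2,4,0,2,1,4,3). The Euler characteristic is 2 − 5 + 1 = −2, and the strands are odd, so the surface has four crosscaps.

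To add a crosscap, take a one-point join with a one-sided 2-cycle. That graph is bipartite, so its strand graph is even and hence bridgeless. The join cuts one edge of each medial graph and connects the ends across. It therefore identifies a vertex of one strand graph with a vertex of the other, and does the same to partial duals. So no bridge appears in the strand graph, and every partial dual still has a loop.

### At most three crosscaps

Deleting or contracting an edge of G amounts to *smoothing* its crossing along the black or white pairs; circles without crossings are discarded. These operations preserve the class of ribbon graphs whose components have Euler genus at most 3.

Suppose that this class contains a graph with bridgeless strand graph and no loopless partial dual. Choose such a G with the least number n of edges. Then G is connected. Put Δ = G_m and Z = Z(G). By Theorem A, Z has a vertex of odd degree, so n ≥ 2.

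For a crossing v, a *v-decomposition* is a partition of the edges of Δ into circuits such that the only straight pairs used are those at v, and these lie on two circuits α and β that meet only at v.

**Step 1. Every crossing v has a v-decomposition.**

If v joins distinct strands, either smoothing at v replaces Z by Z/v. If v is a loop of Z, one of the two smoothings keeps its strand in one piece and replaces Z by Z − v. In both cases the new strand graph is bridgeless. By minimality, the smoothed diagram has a compatible decomposition.

Since Δ has none, one of these circuits passes through v twice when lifted to Δ. It splits into two circuits α and β meeting only at v. They use the straight pairs at v, because otherwise we would have a compatible decomposition of Δ.

**Step 2. The circuits of any v-decomposition can be listed as α = C₀, C₁, …, C_{t+1} = β, with t ≥ 1, so that away from v only consecutive circuits meet.**

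This is the circuit-chain argument of [AGZ]. Call two circuits adjacent if they share a crossing other than v. If α and β were in different components of this adjacency graph, v would be a bridge of Z. Take a shortest path C₀, …, C_{t+1} from α to β. It remains to show that it contains every circuit.

Let Δ′ be the union of the C_i, with vertices of degree 2 suppressed. It is obtained from Δ by smoothing, along the decomposition, every crossing that lies on an omitted circuit. Each crossing of Δ′ other than v lies on one of the compatible circuits C₁, …, C_t, so it is not a bridge of the strand graph. Nor is v, because the chain joins α to β away from v.

If a circuit were omitted, Δ′ would have a compatible decomposition by minimality. Adding the omitted circuits would give one of Δ.

**Step 3. The number n is odd and at least 3, and Δ has two strands, both Hamiltonian circuits.**

Colour C_i by the parity of i. Along a strand the colour changes at every crossing except v, so Z − v has only even degrees. Since Z has an odd vertex, it has exactly two, and v joins them. This holds for every v. So Z consists of n parallel edges, with n odd.

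Call the two strands red and blue. A trail avoids straight pairs exactly when it alternates red and blue.

**Step 4. Δ is simple.**

Otherwise a red edge and a blue edge form a compatible 2-circuit. Delete its edges and suppress its two vertices. The remaining diagram has a single strand, so it has a compatible decomposition by Theorem A. Adding the 2-circuit gives one of Δ.

**Step 5. Counting faces.**

The black circles are alternating closed trails, so they have even length at least 4. Their total length is 2n ≡ 2 (mod 4), so there are at most (n−1)/2 of them. The same holds for the white circles. The Euler characteristic is therefore at most −1, and by the genus bound equality holds.

So each of the two families consists of 4-circuits and one closed trail of length 6. Neither family is a compatible decomposition. Hence each of the two trails of length 6 is a *bowtie*: two triangles with exactly one common vertex.

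**Step 6. The contradiction.**

Let v be the centre of the black bowtie. Each of its triangles alternates at its other two vertices, so it goes straight at v. These triangles and the black 4-circuits form a v-decomposition, to which Step 2 applies.

Write α = vxy, with vx and vy red and xy blue. Both x and y lie on the 4-circuit C₁, and by Step 4 they are not consecutive on it. So C₁ = xpyq, with xp and yq red. Both p and q lie on C₂, while x and y do not.

At each crossing other than v, a white circle changes colour and also changes circuit. So the white circle through xy visits p′, p, x, y, q, q′ in order, where pp′ and qq′ are blue edges of C₂. If it were the bowtie, we would have p′ = y, p = q or x = q′, all of which are false. So it is a 4-circuit, and pq is a blue edge of C₂.

Both blue edges of β meet v, so C₂ ≠ β. Write C₂ = p q q₂ p₂, with qq₂ and pp₂ red. The trails v, x, q, q₂ and v, y, p, p₂ lie on white circles. Together they have seven distinct vertices, so they do not both lie on the white bowtie. One of them therefore lies on a 4-circuit, and so p₂ or q₂ is adjacent to v.

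That vertex lies on β, so β = C₃. Both p₂ and q₂ lie on C₃, so they are joined by an edge of the triangle β as well as by an edge of C₂. This contradicts Step 4. ∎

## 5. Gadgets

In this section "colouring" means all-crossing colouring, from a palette of at least three colours. At a crossing, the condition is that each straight pair has two different colours, and both pairs have the same two.

A *gadget* is a diagram with dangling edges. We call edges *wires*. Sets of colours are added modulo 2, and a colour is identified with its singleton. An *n-bundle* is a group of n wires, and a 2-bundle is a *pair*. The *value* of a bundle is the sum of its colours. The bundle is *full* if its value has size n. So a pair is either full or has value ∅.

We use the same letter for a bundle and its value. Joining bundles side by side adds their values, and is also written +.

The four colours at a crossing sum to zero. Summing over crossings gives *conservation*: in any colouring of a gadget, the dangling wires sum to zero.

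**Lemma 2.** For every n there is a gadget with 2n dangling wires, a *mixer*, such that every colouring of these wires with sum zero extends to the gadget.

*Proof.* Take one crossing with straight pairs (i₁,e), (o₁,f), and another with straight pairs (i₂,f), (o₂,e). Giving e and f a common colour different from i₁ and i₂ allows (o₁,o₂) = (i₁,i₂). If i₁ ≠ i₂, taking e = i₂ and f = i₁ allows (o₁,o₂) = (i₂,i₁).

So a bubble-sort network of these switches can permute 2n inputs arbitrarily. Join its outputs in consecutive pairs. ∎

The dangling wires of each gadget below are grouped into terminal bundles. **Every terminal n-bundle is passed through a mixer, with n wires in and n wires out.** Then whether a colouring of the terminals extends depends only on their values. If it extends, the gadget *admits* these values.

Gadgets are defined by lists of earlier gadgets, and a name occurring twice is a connection. The letters a, b, c, d denote distinct colours.

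### Filters

A *filter* F_n(P,Q) has two n-bundles as terminals, and admits exactly the values with P = Q full. A crossing is a filter F₂. We construct F_{n+1} from F_n through two intermediate gadgets.

**The gadget T_n(P,r,Y,x).** Take (n−1)-bundles S₀₂, S₂₃, S₁₃ and single wires S₀₃, S₀₄, S₁₂, S₁₄, S₂₄, S₃₄. Impose

F_n(S₁₂+S₂₃, S₀₂+S₂₄), F_n(S₂₃+S₃₄, S₀₃+S₁₃), F₂(S₃₄+S₀₄, S₁₄+S₂₄).

The terminals are P = S₀₂+S₀₃, r = S₀₄, Y = S₁₃+S₁₄ and x = S₁₂. For n = 2 this is a form of the Petersen-graph inverter used by Holyer [Ho].

**Lemma 3.** In T_n, if P and Y are full then r ∉ P. Moreover:

1. T_n admits (P,r,P,r) whenever P is full and r ∉ P.
2. T₂ admits (∅, b, b+c, c) and (b+c, c, ∅, b).
3. T₃ admits (b,b,c,c).

*Proof.* Suppose P and Y are full and r ∈ P. Put S₀₁ = P + r. This set has size n − 1 and equals Y + x by conservation, so vertices 0 and 1 of K₅ are tight. The filters make vertices 2, 3 and 4 tight. The red sets have total size 2(n−1) + 3, contradicting Lemma 1.

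For (1), write P = K + b with |K| = n − 1, and take

S₀₂ = S₂₃ = S₁₃ = K, S₀₃ = S₃₄ = S₁₄ = b, S₀₄ = S₂₄ = S₁₂ = r.

For the first tuple in (2), take

S₀₂ = S₂₃ = S₀₃ = a, S₀₄ = S₁₄ = b, S₁₃ = S₃₄ = S₂₄ = S₁₂ = c.

The second tuple follows from the symmetry i ↦ 1 − i. For (3), use the last displayed assignment with b added to S₀₂, S₂₃ and S₁₃. ∎

**The gadget R_n(P,r,U).** Take T_n(P,r,Y,x) and F_n(Y,Y′), with U = Y′ + x.

By conservation U = P + r. By Lemma 3, if P is full then U is full, and all such values are admitted. Therefore F_n(P′,P) together with R_n(P,r,U) is a filter F_{n+1}(P′+r, U). So filters exist for all n ≥ 2.

Write R = R₂. Lemma 3(2) also allows P = ∅ in R. Hence R admits exactly the triples with r ∉ P and U = P + r.

### A gadget that forbids two pairs from both being full

This gadget must work however many colours are available. We build it in five steps.

**X(P,r,Q,s).** Take R(P,r,U) and R(Q,s,U).

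This admits exactly the values with r ∉ P, s ∉ Q and P + r = Q + s. In particular, P = ∅ if and only if Q = ∅, and in that case r = s.

**J(Y,x,U).** Here Y is a 3-bundle, x is a wire and U is a 4-bundle. Take

R(P₁,m,Y), X(P₁,m′,P₂,p), X(P₂,x,P₃,m), with U = P₃ + m′ + p.

*If U ≠ ∅, then Y is full.* Indeed, if Y is not full then P₁ = ∅. Hence P₂ = P₃ = ∅ and m′ = p, so U = ∅.

The gadget admits (c,c,∅), with all P_i empty. It also admits (a+b+c, d, a+b+c+d), by taking

m = m′ = a, p = b, P₁ = b+c, P₂ = a+c, P₃ = c+d.

**H(P,Q,U).** Here P and Q = q + q′ are pairs, and U is a 4-bundle. Take

R(P,q,V), T₃(V,q′,Y,x), J(Y,x,U).

*If P is full, then U = P + Q is full.* Indeed, V is then full, so U = V + q′ is non-empty. By the property of J, Y is full. Lemma 3 now gives q′ ∉ V.

The gadget admits (∅,∅,∅): take q = q′ = V = b and Y = x = c, and use Lemma 3(3). It also admits (P,Q,P+Q) for any disjoint full P and Q: take Y = V and x = q′, and use Lemma 3(1).

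**W(P,r,Q,s).** Take pairs S₀₁, S₀₂, S₁₂, S₂₃, S₂₄, S₃₄, a 3-bundle S₁₃, and wires S₀₃, S₀₄, S₁₄. Impose

H(S₀₂, S₂₄, S₁₂+S₂₃), H(S₂₃, S₃₄, S₀₃+S₁₃),

H(S₁₂, S₀₁, S₁₃+S₁₄), R(S₂₄, S₁₄, S₃₄+S₀₄).

The terminals are P = S₀₁, r = S₀₄, Q = S₀₂ and s = S₀₃.

*If Q is full, then P is full and r ∈ P.* Indeed, the first gadget makes vertex 2 of K₅ tight and makes S₂₃, S₁₂ and S₂₄ full. The other three then make vertices 3, 1 and 4 tight, and make S₃₄ and P full. If r ∉ P, then P + r = Q + s has size 3, so vertex 0 is tight as well. The red sets then have total size 9, contradicting Lemma 1.

The gadget admits (∅,a,∅,a): make all pairs empty, and take S₀₃ = S₁₃ = S₁₄ = S₀₄ = a. With four colours it also admits (a+d, a, a+d, a), by taking

S₀₃ = S₀₄ = S₁₄ = a, S₀₁ = S₀₂ = S₂₃ = a+d,

S₁₂ = S₂₄ = S₃₄ = b+c, S₁₃ = b+c+d.

**N(Q,Y).** Take W(P,r,Q,s) and T₂(P,r,Y,x), leaving s and x dangling.

**Lemma 4.** In no colouring of N, with any number of colours, are Q and Y both full. With four colours, either of them can take any full value while the other is empty.

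*Proof.* If Q is full, then P is full and r ∈ P, so Y is not full by Lemma 3. For the second statement, combine W(∅,b,∅,b) with T₂(∅,b,b+c,c), or W(a+d,a,a+d,a) with T₂(a+d,a,∅,d). ∎

## 6. Proofs of Theorem D and Corollary E

By Section 2 and Theorem A(1), we may work with diagrams and their all-crossing colourings.

**Theorem D(1).** For n ≥ 3, join the two terminals of F_n to each other. The resulting diagram has a colouring with n colours and none with fewer. The value 2 occurs for plane graphs, and ∞ occurs in Section 4.

**Theorem D(2).** We reduce from 3-SAT. Given a formula, build a gadget as follows.

- For each variable, take a copy of N. Its two pairs start the *tracks* of the two literals of that variable.
- A track is a series of copies of X, joined through their pairs, with the last pair left dangling. It has three consecutive copies for each occurrence of its literal. In the first two, the single wires dangle. The third is the *tap* of the occurrence.
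- For each clause, take wires w₀, w₁, w₂, w₃. The single wires of the tap of its j-th literal are w_{j−1} and w_j. Feed w₀ + w₃ into a filter F₂ whose other terminal dangles.

Finally, as in [Ho], take two copies of this gadget and join corresponding dangling wires. The resulting diagram has linear size, and it has a k-colouring if and only if the gadget does.

Suppose there is a colouring, with any number of colours. On each track the pairs are all full or all empty. By Lemma 4, some truth assignment makes every literal with a full track true. In each clause w₀ ≠ w₃, so w_{j−1} ≠ w_j for some j. The track through that tap is full, so the clause is satisfied.

Conversely, take a satisfying assignment and a palette of four colours. By Lemma 4, we can start the tracks of true literals full and the other tracks empty. In each clause choose one true literal, and let the colour of the wires w_j change only at its tap. The empty tracks are then colourable.

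At a tap on a full track, with single wires r and s, choose a 3-set U containing r and s, and use the pairs U + r and U + s. It remains to connect these pairs along the track. A copy of X with dangling single wires can join any two full pairs that share a colour, since both lie in a common 3-set. So the two copies before each tap can join any two full pairs. This completes a 4-colouring.

**Theorem D(3).** The case k = 2 follows from Theorem A. The other problems are in NP, and part 2 gives hardness for k ≥ 4 and for looplessness.

For k = 3, split each crossing of a diagram into two vertices, one for each straight pair, and join them by a new edge. This gives a cubic graph Γ in which the new edges form a perfect matching M. Every pair (Γ,M) arises in this way. For k ≥ 3:

> (∗∗) The diagram has an all-crossing k-colouring if and only if Γ with k − 3 further copies of M is k-edge-colourable.

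Indeed, the k − 2 copies of an edge of M can be coloured exactly when the other edges at its two ends carry the same two distinct colours.

Deciding 3-edge-colourability of cubic graphs is NP-complete [Ho]. A cubic graph with no perfect matching is not 3-edge-colourable, and otherwise a perfect matching can be found in polynomial time. So (∗∗) gives hardness for k = 3. ∎

*Proof of Corollary E.* Take a connected diagram that needs exactly t + 3 colours, passing to a component in Theorem D(1) if necessary. By (∗∗), the corresponding pair has l_M(Γ) = t. Compatible circuits lift to circuits of Γ, and these cover every edge, so Γ is bridgeless. This proves part 1.

For part 2, give the edges of M weight 2 and the other edges weight 1. In a circuit cover with these weights, both circuits through a vertex use its edge of M. Such covers therefore correspond exactly to compatible decompositions of the diagram. The problem is in NP, and it is NP-hard by Theorem D(2). ∎
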